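# Pulsed EPR with uniform exchange coupling: exact n-qubit Toffoli gates for every n with polylogarithmically many pulse layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact $n$-qubit Toffoli gates are constructed for every $n$, using electron spins coupled pairwise by one fixed Ising exchange constant $J$. The only operations are single-spin pulses and delays, during which the whole register evolves freely. If the register contains one other spin, in an arbitrary state, the gate takes at most $32\lceil\log_2 n\rceil+16$ delays and a total time $24\pi/J$, independent of $n$. The best published count for uniform coupling is $2(n+1)$. With no other spin, $O(\log^2 n)$ delays suffice. When the delays are multiples of a fixed clock period, $\Omega(\log n)$ of them are proved to be necessary, and this order is attained with one other spin.

## 1. Introduction

The $n$-qubit Toffoli gate flips a target qubit when its $n-1$ control qubits are all in the state $|1\rangle$. It is a basic step in quantum arithmetic and in Grover search. Any circuit of two-qubit gates for it has at least $n-1$ gates, so it is natural to ask what is gained from an interaction that couples all the qubits at once.

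Manna and Misra [1] proposed to use Electron Paramagnetic Resonance (EPR) on spins with equal Ising exchange couplings, and gave sequences for $n=1,2,3,4$. Their derivation factorizes the propagator into drive and exchange parts, which do not commute. It also assumes pulses generated by individual pair terms $S_{zi}S_{zj}$. Neither step is used here.

Free evolution under equal couplings is also known as the uniform Mølmer–Sørensen gate. Three- and four-qubit Toffoli gates were built from it in [2]. Maslov and Nam [3] used about $3n$ such gates, acting on subsets of the qubits, with about $n/2$ ancillas. Groenland, Witteveen, Schoutens and Gerritsma [4] reduced this to $2(n+1)$ gates on $n+1$ qubits, and asked for lower bounds. Their work is the closest to the present one. Without any ancilla, the linear-size circuits of [5] give $O(n)$ delays. Approximate gates have been obtained by resonant driving [6] and, for $n\le5$, by numerical optimization [7].

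Lower counts are known when more resources are supplied. The OR reduction of Høyer and Špalek [8], combined with the fan-out gate of [3], would give $O(\log n)$ delays with about $\log_2 n$ initialized ancillas. Bravyi, Maslov and Nam [9] need only four global gates, but use $O(n)$ initialized ancillas and a separately tunable coupling for every pair.

This paper keeps the single coupling constant of [1] and uses no initialized ancilla. Let $L$ be the number of delays, $T$ their total duration, and $\tau=\pi/(4J)$. The following results are proved for $n\ge2$.

*(i) Toffoli gate with a spectator spin.* Suppose that the register has a spin outside the gate. Its state is arbitrary and is left unchanged. Then the gate can be made exactly with

$$L\le 32\lceil\log_2 n\rceil+16,\qquad T=24\pi/J .$$

It can also be made with $O(\log n)$ delays, each of length $\tau$ or $3\tau$. Both statements hold as well for any $SU(2)$ rotation with $n$ controls, on $n+1$ spins.

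*(ii) Toffoli gate on exactly $n$ spins.* Without a spectator, the gate can be made exactly with $O(\log^2 n)$ delays, each of length $\tau$ or $3\tau$.

*(iii) Lower bound.* If every delay is a multiple of $2\pi/(qJ)$ for an integer $q\ge2$, then $L\ge\log_q n$, however many ancillas are used. Thus the optimal count with a spectator and clock period $\tau$ is $\Theta(\log n)$.

Several known ideas enter the proofs. They are the OR reduction [8], the use of control qubits as conditionally clean workspace [10], Hadamard-matrix refocusing [11], and Barrington's commutator method [12]. Trading an ancilla for a geometric sequence of phases is due to Gidney [5]. That method increments an $n$-bit register, whereas the identity found here increments only an $O(\log n)$-bit address. The lower bound uses the local-annihilator argument that Zhou [13] applied to the size of constant-depth fan-out circuits.

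Section 2 describes the model and the basic refocusing sequence. Section 3 constructs the gates and proves the lower bound. Section 4 gives the conclusions. Two auxiliary proofs are placed in the Appendices.

## 2. General procedure for spins with uniform exchange coupling

Consider $N$ spins, with $\hbar=1$, $|0\rangle=|{\uparrow}\rangle$ and $|1\rangle=|{\downarrow}\rangle$. The Pauli operators are written $X,Y,Z$. In the rotating frame at resonance, with the microwave field off, the Hamiltonian is $J\sum_{i<j}S_{zi}S_{zj}$, where $J>0$. A *delay* of length $t$ therefore produces

$$U(\theta)=\exp\Big(-i\theta\sum_{i<j}Z_iZ_j\Big),\qquad \theta=Jt/4\ge0. \tag{1}$$

The coupling cannot be switched off, reversed or restricted to a subset. Delays alternate with *pulse layers*, which are arbitrary products of single-spin rotations. The pulses are taken to be spin-selective and instantaneous. A sequence with $L$ delays has $L+1$ pulse layers. Overall phases are ignored.

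Low circuit depth does not imply small $L$. Across any cut, Eq. (1) has operator Schmidt rank at most $N+1$, while $N/2$ parallel CNOT gates can have rank $2^{N/2}$. One such layer already needs $\Omega(N/\log N)$ delays.

For a set $B$ of spins, write $Z(B)=\sum_{i\in B}Z_i$. Let $D,B_1,\dots,B_k$ be disjoint sets, and let the real numbers $\beta_j$ satisfy $\sum_j|\beta_j|\le\pi/2$. Then

$$\exp\Big(-iZ(D)\sum_{j=1}^k\beta_jZ(B_j)\Big) \tag{2}$$

*can be made exactly with at most $4k$ delays, in total time $2\pi/J$.*

To show this, let $B_0$ contain the remaining spins. Take a Hadamard matrix $(h_{\sigma j})$ whose order $M$ is the smallest power of two exceeding $k$, so that $M\le2k$. Number its columns from $0$. For each row $\sigma$ and each sign $\epsilon=\pm1$, use one delay with

$$\theta_{\sigma\epsilon}=\frac1{2M}\Big(\frac\pi2+\epsilon\sum_{j=1}^k\beta_jh_{\sigma j}\Big)\ge0. \tag{3}$$

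For this delay, give the sign $\epsilon$ to the spins of $D$ and the sign $h_{\sigma j}$ to those of $B_j$, for $0\le j\le k$. Spins with a negative sign are flipped before and after it. This multiplies each term of Eq. (1) by the signs of its two spins.

All the terms commute, so their angles add. Orthogonality of the columns gives the following totals.

- A pair with one spin in $D$ and one in $B_l$ receives $\sum\theta_{\sigma\epsilon}\,\epsilon h_{\sigma l}=\beta_l$, where $\beta_0=0$.
- A pair with spins in $B_j$ and $B_l$, $j\ne l$, receives $\sum\theta_{\sigma\epsilon}h_{\sigma j}h_{\sigma l}=0$.
- A pair inside one set receives $\sum\theta_{\sigma\epsilon}=\pi/2$.

Since $e^{-i\pi Z_iZ_j/2}=-iZ_iZ_j$, the last contributions are removed by single-spin $z$ rotations. This leaves Eq. (2). There are $2M\le4k$ delays, and their total angle $\pi/2$ corresponds to the time $2\pi/J$.

The following published results will be used.

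- **(a)** Every $g\in SU(2)$ equals $g_1Xg_2Xg_3$, with $g_i\in SU(2)$ and $g_1g_2g_3=I$ [14, Lemma 4.3].
- **(b)** A NOT gate with $k$ controls takes $O(k)$ CNOT and single-qubit gates, if one more qubit in an arbitrary state is available [14, Corollary 7.4].
- **(c)** Any single-qubit unitary with $k$ controls takes $O(k^2)$ such gates, with no further qubit [14, Corollary 7.6].
- **(d)** On an isolated register of $k+1$ spins, any $SU(2)$ rotation with $k$ controls is a product of $2(k+1)$ gates $U\big(\pi/(2k+2)\big)$ and pulses on the target alone [4]. This is stated here in the $z$ basis.

## 3. Details of the constructions

### 3.1 Fan-out gate and conditional pulses

In Eq. (2), take $k=1$, $B_1=\{s\}$ and $\beta_1=\pi/4$. Up to $z$ rotations, the result is the product of the controlled-$Z$ gates between $s$ and each spin of $D$. Hadamard pulses on $D$ turn it into the *fan-out gate*, which flips all of $D$ when $s$ is in $|1\rangle$. By Eq. (3), it takes two delays of length $\tau$ and two of length $3\tau$. The CNOT gate is the case $|D|=1$.

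A *conditional pulse* is a gate of the form

$$|0\rangle\langle0|_s\otimes\bigotimes_{i\in D}u_i+|1\rangle\langle1|_s\otimes\bigotimes_{i\in D}v_i,\qquad u_i,v_i\in SU(2).$$

Applying (a) to each $v_iu_i^{-1}$ shows that it takes two fan-out gates, hence eight delays. The fan-out gate is its own inverse. A circuit of fan-out gates and pulse layers can therefore be inverted at the same cost.

For a projector $P$ and a rotation $g$ of a spin $d$ on which $P$ does not act, write

$$g^P=P\otimes g+(I-P)\otimes I,\qquad g^{-P}=(g^{-1})^P .$$

Every $g\in SU(2)$ is a commutator $uvu^{-1}v^{-1}$ in $SU(2)$. Indeed, in a basis where $g=e^{2i\alpha Z}$, one takes $u=e^{i\alpha Z}$ and $v=iX$. For commuting projectors $P$ and $Q$, checking their four joint eigenvalues gives

$$u^P\,v^Q\,u^{-P}\,v^{-Q}=g^{PQ}. \tag{4}$$

### 3.2 Controlled rotation, and Toffoli gate with a spectator spin

The aim is to apply $g\in SU(2)$ to a spin $d$ when $n$ control spins are all in $|0\rangle$. Other control values are obtained by flips.

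Put $k=\lceil\log_2n\rceil$. Divide the controls into a small set $R=\{y_1,\dots,y_k\}$ and a set $D$ of $r=n-k$ spins, so that $1\le r<2^k$. Let $P_R$ and $P_D$ project these sets onto their all-zero states. Two component gates are needed.

#### 3.2.1 Weight test

Let $w=(r-Z(D))/2$ be the number of spins of $D$ in $|1\rangle$. Following [8], define

$$W=\prod_{j=1}^k\exp\big(-i\pi wX_{y_j}/2^j\big). \tag{5}$$

Fix a basis state of $D$. If $w=0$, then $W=I$. Otherwise $w$ is an odd multiple of $2^{j-1}$ for some $j\le k$. The $j$th factor is then $\pm iX_{y_j}$, so $\langle0^k|W|0^k\rangle=0$.

Hence $Q=W^\dagger P_RW$ equals $P_R$ when $w=0$, and is orthogonal to $P_R$ when $w\ne0$. It follows that

$$P_RQ=QP_R=P_RP_D. \tag{6}$$

Up to pulses on $R$, Eq. (5) is Eq. (2) with $B_j=\{y_j\}$ and $\beta_j=-\pi/2^{j+1}$. These angles satisfy $\sum_j|\beta_j|<\pi/2$. Thus $W$ takes at most $4k$ delays and time $2\pi/J$. So does $W^\dagger$, on reversing the signs of the $\beta_j$.

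Alternatively, each factor of Eq. (5) is one conditional pulse controlled by $y_j$, up to pulses on $y_j$. This gives $W$ with $8k$ delays of length $\tau$ or $3\tau$.

#### 3.2.2 Rotation controlled by $R$

A gate $u^{P_R}$ on $d$ is supplied by (d), once the spins outside $R\cup\{d\}$ are decoupled. Divide each delay into two equal halves, and keep all the outside spins flipped during the second half. The couplings between inside and outside then cancel within each delay.

Every outside pair accumulates the total angle $\pi$, which gives only an overall sign. The gate therefore takes $4(k+1)$ delays and time $4\pi/J$.

Alternatively, (a) expresses $u^{P_R}$ through two NOT gates with $k$ controls. By (b), with a spin of $D$ borrowed, these take $O(k)$ delays of length $\tau$ or $3\tau$.

#### Construction of the gate

Write $g=uvu^{-1}v^{-1}$. Since $v^Q=W^\dagger v^{P_R}W$, Eqs. (4) and (6) give

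$$g^{P_RP_D}=u^{P_R}\,\big(W^\dagger v^{P_R}W\big)\,u^{-P_R}\,\big(W^\dagger v^{-P_R}W\big). \tag{7}$$

There are four component gates of each kind, so

$$L\le4\cdot4k+4\cdot4(k+1)=32k+16,\qquad T=4\cdot\frac{2\pi}J+4\cdot\frac{4\pi}J=\frac{24\pi}J .$$

The alternative components give $O(k)$ delays of length $\tau$ or $3\tau$.

Now let $d$ be the spectator and take $g=-I$. Equation (7) becomes $I-2P_RP_D$ on the $n$ spins, and the identity on $d$. Conjugation by flips moves the sign to $|1^n\rangle$. Conjugation by a Hadamard pulse on $y_1$ then gives the Toffoli gate with target $y_1$. This proves (i).

### 3.3 Toffoli gate on exactly $n$ spins

A controlled $SU(2)$ rotation has determinant $1$, whereas the Toffoli gate on exactly $n$ spins has determinant $-1$. A further construction is therefore needed. It will apply an arbitrary phase $e^{i\varphi}$ to a single basis state.

All the gates in this subsection are made of fan-out gates and pulse layers. Their *cost* is their number of delays.

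For $n<10$, use (c). For $n\ge10$, put $k=\lceil\log_2n\rceil$ and $r=n-2k-1$, so that $1\le r<2^k$. Divide the $n$ spins into four parts:

- an address register $A$ of $k$ spins, whose basis states are read as integers $0\le a<2^k$;
- a set $R=\{y_1,\dots,y_k\}$;
- a single spin $d$;
- a set $D$ of spins numbered $1,\dots,r$.

None of these is initialized. Let $A_a$ project onto the address $a$; its range is called *sector $a$*. For $0\le a\le r$, let $P_a$ project the first $a$ spins of $D$ onto $|0^a\rangle$, with $P_0=I$. Then

$$P_aZ_{a+1}=2P_{a+1}-P_a\qquad(a<r). \tag{8}$$

Four component gates, each of cost $O(k^2)$, are now constructed.

#### 3.3.1 Addressed flips

In sector $a$, let $F_=$ apply $-iX$ to spin $a+1$ of $D$, and do nothing if $a\ge r$. Let $F_\le$ apply $-iX$ to every spin $i\le a$ of $D$. Appendix I shows that each of these gates takes at most $8k^2$ conditional pulses.

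#### 3.3.2 Addressed swap

The gate $E=\exp(-i\pi Z_dZ(D)/8)$ is a conditional pulse. In a sector $a<r$, conjugation by $F_=$ reverses only $Z_{a+1}$, so

$$F_=^\dagger E^\dagger F_=E=\exp(-i\pi Z_dZ_{a+1}/4).$$

In the other sectors this product is the identity.

Conjugating it by a common rotation of $d$ and all of $D$ replaces $ZZ$ by $XX$ or by $YY$. Let $S$ be the product of the three versions. One has

$$e^{-i\pi(XX+YY+ZZ)/4}=e^{-i\pi/4}\,\mathrm{SWAP}.$$

Thus, up to a phase, $S$ exchanges $d$ with spin $a+1$ in each sector $a<r$. It is the identity in the other sectors. The phase will cancel, because $S$ is used only to conjugate operators that preserve the sectors.

#### 3.3.3 Flip controlled by the first $a$ spins

Let $w_a$ be the number of ones among the first $a$ spins of $D$. The gate

$$V=\exp\Big(i\pi Z(D)\sum_{j=1}^kX_{y_j}/2^{j+2}\Big)$$

takes $k$ conditional pulses. In a sector $a\le r$, one has $F_\le Z(D)F_\le^\dagger=Z(D)-2(a-2w_a)$. Therefore

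$$VF_\le V^\dagger F_\le^\dagger=\prod_{j=1}^k e^{i\pi aX_{y_j}/2^{j+1}}\;\prod_{j=1}^k e^{-i\pi w_aX_{y_j}/2^j}.$$

The exponents in the first product are linear in the bits of $a$. That product is removed by $k$ conditional pulses, one controlled by each address bit. What remains is Eq. (5) with $w_a$ in place of $w$.

Insert this gate for $W$ in Eq. (7), with $g=-iX$, and call the result $\Lambda$. The argument for Eq. (6) applies in each sector, and gives

$$\Lambda=(-iX_d)^{P_RP_a}\qquad\text{in sector }a\le r. \tag{9}$$

In every sector, including those with $a>r$, the spins of $D$ enter only through their $Z_i$. Hence $\Lambda$ preserves the sectors and commutes with all $Z_i$, $i\in D$.

#### 3.3.4 Rotation with an address-dependent angle

Set

$$c_a=\frac\varphi2\,2^{a-r}\quad(0\le a\le r),\qquad G=\prod_{a=0}^{r-1}e^{ic_aZ_{a+1}/2},\qquad G'=SGS^\dagger .$$

The gate $G$ is a single pulse layer. In a sector $a<r$, the gate $G'$ is $e^{ic_aZ_d/2}$ times $z$ rotations of $D$. In the other sectors it consists only of $z$ rotations of $D$.

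The rotations of $D$ commute with $\Lambda$. By Eq. (9), $\Lambda$ reverses $Z_d$ exactly on the range of $P_RP_a$. Consequently

$$G'\Lambda G'^\dagger\Lambda^\dagger=e^{i\Gamma},\qquad \Gamma=\sum_{a=0}^{r-1}c_a\,A_aP_RP_aZ_d . \tag{10}$$

#### Construction of the gate

Let $C$ increment the address modulo $2^k$. Let $C_0$ and $C_1$ do so only when $d$ is in $|0\rangle$ or $|1\rangle$, respectively. An increment flips each address bit, from the highest down, when all the lower bits are one. By (b), with a spin of $R$ borrowed, each of these three gates costs $O(k^2)$.

Three conjugates of $\Gamma$ are needed. With sums over $0\le a<r$, they are

$$\Gamma_0=C_0\Gamma C_0^\dagger=\sum_ac_aP_RP_a\big(A_{a+1}|0\rangle\langle0|_d-A_a|1\rangle\langle1|_d\big),$$

$$\Gamma_1=C_1\Gamma C_1^\dagger=\sum_ac_aP_RP_a\big(A_a|0\rangle\langle0|_d-A_{a+1}|1\rangle\langle1|_d\big),$$

$$\Gamma_2=CS\Gamma S^\dagger C^\dagger=\sum_ac_aP_RA_{a+1}\big(2P_{a+1}-P_a\big).$$

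The last line uses Eq. (8). The first two give

$$\Gamma_0-\Gamma_1=\sum_ac_aP_RP_a(A_{a+1}-A_a).$$

Since $c_{a+1}=2c_a$, adding $\Gamma_2$ produces a telescoping sum:

$$\Gamma_0-\Gamma_1+\Gamma_2=P_R\sum_{a=0}^{r-1}\big(c_{a+1}A_{a+1}P_{a+1}-c_aA_aP_a\big)=\frac\varphi2\,\Pi-c_0A_0P_R, \tag{11}$$

where $\Pi=A_rP_RP_r$. Equation (11) is the source of the saving. The $r$ doublings from $c_0$ to $\varphi/2$ take place simultaneously, one in each sector.

All the operators in Eq. (11) are diagonal, so their exponentials multiply. Using $|0\rangle\langle0|_d=(I+Z_d)/2$, one obtains

$$\exp\big(i\varphi\,\Pi\,|0\rangle\langle0|_d\big)=e^{i\varphi\Pi Z_d/2}\;e^{i\Gamma_0}e^{-i\Gamma_1}e^{i\Gamma_2}\;e^{ic_0A_0P_R}. \tag{12}$$

The costs of the factors on the right are as follows.

- The first is an $SU(2)$ rotation with $n-1$ controls. It costs $O(k)$ by Sec. 3.2.
- The next three are conjugates of Eq. (10) or of its inverse. Each costs $O(k^2)$.
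- The last is a controlled phase on the $2k$ spins of $A$ and $R$. It costs $O(k^2)$ by (c).

The left side of Eq. (12) multiplies exactly one basis state of the $n$ spins by $e^{i\varphi}$. Take $\varphi=\pi$, move this state to $|1^n\rangle$ by flips, and conjugate the target by a Hadamard pulse. The result is the Toffoli gate, with $O(\log^2n)$ delays. This proves (ii).

### 3.4 Least number of delays

Call a tensor product of single-spin unitaries a *product unitary*. Appendix II shows that a linear combination of product unitaries needs at least $m+1$ terms to equal the projector onto a product state of $m$ spins.

#### 3.4.1 Delays set by a clock

Let a delay have length $2\pi\nu/(qJ)$, with $\nu$ an integer. Let $w$ now count the ones in the whole register. Since

$$\sum_{i<j}Z_iZ_j=\frac{N(N-1)}2-2w(N-w),$$

the delay is, up to a phase, the diagonal operator

$$f(w)=e^{i\pi\nu w(N-w)/q},\qquad\text{with}\quad f(w+q)=(-1)^{\nu(N-q)}f(w).$$

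Either $f(w)$ or $e^{-i\pi w/q}f(w)$ has period $q$. A discrete Fourier expansion therefore writes $f$ as a linear combination of $q$ operators $e^{i\lambda w}$ with real $\lambda$. Each of these is a product unitary. A sequence with $L$ such delays is thus a linear combination of $q^L$ product unitaries.

Suppose that the sequence maps $|\psi\rangle|\eta\rangle$ to $(\mathrm{Tof}\,|\psi\rangle)|\eta'\rangle$ for all $|\psi\rangle$. Here $\mathrm{Tof}$ is the Toffoli gate, and $|\eta\rangle,|\eta'\rangle$ are any fixed states of the other $N-n$ spins. Taking the matrix element between $\langle\eta'|$ and $|\eta\rangle$ expresses $\mathrm{Tof}$ through $q^L$ product unitaries on $n$ spins. But

$$\tfrac12(I-\mathrm{Tof})=|1\rangle\langle1|^{\otimes(n-1)}\otimes|-\rangle\langle-|,\qquad |-\rangle=\frac{|0\rangle-|1\rangle}{\sqrt2}.$$

Appendix II now gives $q^L+1\ge n+1$, which proves (iii). The clock period $\tau$ corresponds to $q=8$, and so requires $L\ge\frac13\log_2n$.

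#### 3.4.2 Delays of arbitrary length

A related bound covers the constant-time sequence of Sec. 3.2. Call a spin *tilted* if at least one of its pulses is neither diagonal nor antidiagonal in the $z$ basis. Suppose that a sequence with $K$ tilted spins acts as $\mathrm{Tof}\otimes I$. Then, for delays of any lengths,

$$(K+1)^L\ge n-K+1. \tag{13}$$

To prove this, note that the untilted spins remain in basis states and undergo a fixed pattern of flips. The target must therefore be tilted, and at least $m=n-K$ controls are untilted. One may assume $m\ge1$. Let $x\in\{0,1\}^m$ be the input on $m$ of these controls. Set all the other controls to $1$, and the remaining spins to $0$.

During a delay, the coupling between tilted and untilted spins is an affine function of $x$ times the total $Z$ of the tilted spins. This total has $K+1$ eigenvalues. Expand every delay in the corresponding eigenprojectors. The amplitude for flipping only the target then has the form

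$$e^{i\Phi(x)}\sum_{p=1}^{(K+1)^L}\gamma_p\,e^{i\lambda_p\cdot x},$$

with real $\Phi$ and $\lambda_p$, and constants $\gamma_p$. The phase $\Phi$ collects the contributions that involve only untilted spins.

This amplitude is nonzero exactly when $x=1^m$. Read as a diagonal operator, the sum is therefore a nonzero multiple of $|1^m\rangle\langle1^m|$, and Appendix II gives Eq. (13).

The constant-time sequence tilts only $R$ and $d$, so it has $K\le\lceil\log_2n\rceil+1$. Among sequences obeying this limit on $K$, its count is optimal within a factor $O(\log\log n)$.

## 4. Conclusions

One fixed Ising exchange constant suffices for exact Toffoli gates of any size with polylogarithmically many pulse layers. With a spectator spin, the count falls from the $2(n+1)$ of [4] to $O(\log n)$, while the duration stays independent of $n$. The explicit count in (i) is the smaller one for every $n\ge136$, although the duration is six times that of [4]. The logarithmic order is optimal at the clock period $\tau$. Without a spectator, the count falls from $O(n)$ to $O(\log^2n)$.

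Two questions remain open. On exactly $n$ spins there is a gap between $\log n$ and $\log^2n$. Also, no growing lower bound is proved when the delay lengths and the number of tilted spins are both unrestricted.

The results are theoretical and assume ideal selective pulses. If each pulse layer lasts a time $t_p$ with the coupling on, Duhamel's formula bounds the added operator-norm error by $(L+1)t_pJN(N-1)/8$. More than four spins cannot be placed at equal mutual distances, so equal couplings would have to come from a common mediator. The sequences apply to any system described by Eq. (1), including ions coupled through a common vibrational mode.

## Appendix I

### Cost of the addressed flips

Give each spin $i\in D$ an integer $b_i$ and a rotation $g_i\in SU(2)$. In sector $a$, an *equality gate* applies $g_i$ to each spin with $a=b_i$. A *threshold gate* applies $g_i$ to each spin with $a\ge b_i$. With $g_i=-iX$, the gate $F_=$ is the equality gate for $b_i=i-1$, and $F_\le$ is the threshold gate for $b_i=i$.

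Let the address have $\kappa$ bits, where $\kappa$ is a power of two. Let $e(\kappa)$ and $h(\kappa)$ be the numbers of conditional pulses that suffice for all equality gates and all threshold gates, respectively. For $\kappa=1$, either gate is itself one conditional pulse.

For $\kappa>1$, write

$$a=2^{\kappa/2}a'+a'',\qquad b_i=2^{\kappa/2}b_i'+b_i'',\qquad 0\le a'',b_i''<2^{\kappa/2}.$$

Let $\chi$ denote the indicator of a condition. Then

$$\chi(a=b_i)=\chi(a'=b_i')\,\chi(a''=b_i''),$$

$$\chi(a\ge b_i)=\chi(a'\ge b_i'+1)+\chi(a'=b_i')\,\chi(a''\ge b_i'').$$

Write $g_i=u_iv_iu_i^{-1}v_i^{-1}$. By Eq. (4), a product of two indicators is implemented by four gates with half-length addresses. Each of the four serves all the spins of $D$ at once, since the $b_i$ and the rotations may differ from spin to spin. A sum of two indicators is implemented by applying the two gates in succession. Hence

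$$e(\kappa)\le4e(\kappa/2),\qquad h(\kappa)\le3h(\kappa/2)+2e(\kappa/2).$$

Induction gives $e(\kappa)\le\kappa^2$ and $h(\kappa)\le2\kappa^2$.

A $k$-bit address is padded with leading zeros to a power of two $\kappa<2k$. The padding needs no spins, because a pulse conditioned on a constant bit is an ordinary pulse layer. Both counts are therefore at most $8k^2$.

## Appendix II

### Expansion of a product projector in product unitaries

This is the single-spin case of the annihilator argument in [13]. Suppose that, for unit vectors $|e_i\rangle$ and single-spin unitaries $V_{ip}$,

$$\bigotimes_{i=1}^m|e_i\rangle\langle e_i|=\sum_{p=1}^{m}\gamma_p\bigotimes_{i=1}^mV_{ip}.$$

Shorter sums are included by allowing $\gamma_p=0$.

For each $i$, choose a unit vector $|\xi_i\rangle$ such that $\langle e_i|\xi_i\rangle\ne0$ and $V_{ii}|\xi_i\rangle$ is not parallel to $|e_i\rangle$. This is possible because the two conditions exclude at most two directions. Let $|\zeta_i\rangle$ be a unit vector orthogonal to $V_{ii}|\xi_i\rangle$. The space is two-dimensional, so $\langle\zeta_i|e_i\rangle\ne0$.

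Take the matrix element of both sides between $\bigotimes_i\langle\zeta_i|$ and $\bigotimes_i|\xi_i\rangle$. The left side is nonzero. On the right, term $p$ vanishes because of its factor on spin $p$. This contradiction shows that at least $m+1$ terms are needed.
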